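\documentclass[aps,prd,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rmm}{\mathrm{m}}
\newcommand{\tg}{\tilde{\gamma}}

\begin{document}

\title{The sign flip of the gravitational potential in the phantom Universe:\\ uniqueness on all scales and the exact critical speed of sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the linear perturbations of a Universe containing dust and phantom Dark Energy (DE) with an effective speed of sound $c$. The backgrounds include the Big Rip (BR), Little Rip (LR) and Little Sibling of the Big Rip (LSBR) models with $-7/6\le w_\rd<-1$. For an explicit class of initial data containing the adiabatic growing mode, we prove that the gravitational potential changes sign exactly once, for every wave number and every $c$. For short modes we obtain the moment of the flip with no free constant. In the BR model it is the root of an equation involving a Lommel function, and it lies inside the horizon when $c$ is below a critical value, with $c_*^2\simeq2.6\times10^{-3}$ for $w_\rd=-1.027$. In the LR and LSBR models no positive critical value exists, and the reversed potential decays as $1/\ln a$ instead of approaching a non-zero constant.
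\end{abstract}

\maketitle

Phantom DE has an Equation of State (EoS) parameter $w_\rd$ below $-1$. Its density grows with the expansion, and it may drive the Universe to a BR \cite{Caldwell}, a LR \cite{Frampton} or a LSBR \cite{LSBR}. Since its adiabatic squared speed of sound is negative, its perturbations are usually described with an independent rest frame speed of sound $c$ \cite{Bean,Valiviita}.

Several works have addressed these perturbations. In \cite{Sapone,Ballesteros} the authors obtain analytic solutions during matter domination, and in \cite{vanDie} the scale dependent growth in a two-fluid DE model is studied. The evolution towards future singularities is computed in \cite{Astashenok,Denkiewicz,ABM16}, while in \cite{Allen} rigorous asymptotics are derived for a single barotropic fluid. For $c=0$, DE can comove with matter \cite{Creminelli}, and the potential then follows from the expansion history by a quadrature, as it does for long wavelengths \cite{Bertschinger}.

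In \cite{ABM17} it was shown numerically, for $c=1$, that the potential $\Psi$ reverses its sign in the future of a phantom model. The closest work to ours is that of Albarran, Bouhmadi-L\'opez and Marto \cite{source}, who varied $c^2$ in $[0,1]$ for the BR, LR and LSBR models. They found numerically that the flip occurs earliest for $c=0$, and estimated that it takes place inside the horizon for $c^2\lesssim2\times10^{-3}$. They also reported that $\Psi$ tends to a constant, with no relevant difference between the models. Their analytic formula for the flip neglects matter and contains an undetermined ratio of integration constants. To our knowledge, neither the existence nor the uniqueness of the flip has been proved for $c>0$. The difficulty is that DE supports sound waves, which could make $\Psi$ oscillate.

In this work, we keep both fluids and their full relativistic coupling. We prove that there is exactly one flip on all scales (Result 2), find the final behaviour of $\Psi$ (Result 3), and compute the moment of the flip for short modes (Result 4). All three follow from a quadratic inequality preserved by the evolution (Result 1). Controlling an oscillator by a monotone energy is a classical idea going back to Sonin; see \cite{Steinig} for related positivity results on Lommel functions. The new ingredient is a form adapted to the coupled system.

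The paper is organised as follows. Section~\ref{back} specifies the backgrounds, section~\ref{res} contains the results and their proofs, and section~\ref{conc} the conclusions. The perturbation equations are derived in appendix~\ref{appA}, and the main inequality is checked in appendix~\ref{appB}.

\section{Background models}\label{back}

We consider a spatially flat Universe with separately conserved dust and DE, with $\rho_\rmm,\rho_\rd>0$ and $\rho_\rd+p_\rd<0$. We set $x=\ln a$ and $\cH=aH$, and a subscript $x$ denotes a derivative. The evolution starts at a time $x_i$ in the matter era, after which radiation is neglected. We define
\begin{equation}
m=\tfrac32\Omega_\rmm,\qquad e=-\tfrac32(1+w_\rd)\Omega_\rd,\qquad \beta=\left(\ln|\rho_\rd+p_\rd|\right)_x,\qquad \gamma=2+\beta .
\end{equation}
The Raychaudhuri and conservation equations give
\begin{equation}\label{bg}
h\equiv\frac{\cH_x}{\cH}=1+e-m,\qquad \frac{m_x}{m}=-(1+2h),\qquad \frac{e_x}{e}=\gamma-2h .
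\end{equation}
Our assumptions on the background are that, for all $x\ge x_i$,
\begin{equation}\label{hyp}
0<e\le\tfrac14,\qquad 0\le\beta\le\tfrac12,\qquad -\tfrac1{16}\le\beta_x\le0 .
\end{equation}
Since $\beta\ge0$, $\rho_\rd$ grows at least linearly in $x$. Hence $H\to\infty$ and $m=O(a^{-3})$. The function $\beta$ has a limit $\beta_\infty$, and the linear equation $(1/e)_x=2-(\beta+2m)/e$ shows that
\begin{equation}
\epsilon\equiv\lim_{x\to\infty}e=\beta_\infty/2 .
\end{equation}

Consider the family $p_\rd=-\rho_\rd-A\rho_\rd^{\,n}$, with $A>0$ and $0\le n\le1$. The quantity $\epsilon_\rd=-\frac32(1+w_\rd)$ obeys $(1/\epsilon_\rd)_x=2(1-n)$. Moreover, $\beta=2n\epsilon_\rd$ and $\beta_x=-4n(1-n)\epsilon_\rd^2$. Therefore, (\ref{hyp}) holds as soon as $w_\rd(x_i)\ge-7/6$. The three models of \cite{source} belong to this family, and with the parameters used there they meet this condition from before radiation-matter equality.

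\subsection{model A: BR singularity}
For $n=1$ the parameter $w_\rd$ is constant and $\epsilon=-\frac32(1+w_\rd)>0$. The value $w_\rd=-1.027$ adopted in \cite{source} gives $\epsilon=0.0405$.

\subsection{model B: LR abrupt event}
For $n=1/2$ we have $\epsilon=0$, with $e\sim1/x$ at late times.

\subsection{model C: LSBR abrupt event}
For $n=0$ we have again $\epsilon=0$, now with $e\sim1/(2x)$.

\section{Results: The sign flip of the gravitational potential}\label{res}

\subsection{Variables and initial conditions}

We work in the Newtonian gauge, with no anisotropic stress and a constant $c\ge0$. For a mode $k>0$, let $T=-av_\rmm$ and $U=-av_\rd$, where $v_\rmm$ and $v_\rd$ are the velocity potentials, and put
\begin{equation}
\sigma=T-U,\qquad X=T_x,\qquad y=ck/\cH .
\end{equation}
The complete linear system is (see appendix~\ref{appA})
\begin{equation}\label{sys}
\Psi=HX,\qquad X_x+hX=mT-eU,\qquad \sigma_{xx}+(\gamma+h)\sigma_x=y^2U-3c^2m\sigma .
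\end{equation}
It is convenient to introduce
\begin{equation}
\theta=\frac{k^2}{k^2+3m\cH^2},\qquad \phi=1-\theta,\qquad \omega^2=\frac{y^2}{\theta},\qquad \tg=\gamma+2\phi .
\end{equation}
These satisfy $\theta_x=\theta\phi$, $(\omega^2)_x=-(2h+\phi)\omega^2$ and $\tg\theta\le\gamma$. We then define
\begin{equation}
Q=\theta T,\qquad D=Q-\sigma,\qquad J=D_x,\qquad f=\tg Q_x+\theta mQ ,
\end{equation}
so that $U=D+\phi T$ and $Q_x=\theta(X+\phi T)$. Substituting in (\ref{sys}), we get
\begin{align}
Q_{xx}+(h-2\phi)Q_x&=\theta(mQ-eD),\label{eqQ}\\
(e\cH^3\sigma_x)_x&=e\cH^3\omega^2D,\label{eqs}\\
J_x+(\gamma+h)J+(\omega^2+\theta e)D&=f.\label{eqD}
\end{align}
Thus $D$ is a forced oscillator. We associate with it the quadratic form
\begin{equation}\label{E}
\cE=J^2+(\omega^2-2\theta)D^2-2fD .
\end{equation}

The overall sign of a mode is arbitrary, and we take $\Psi(x_i)>0$. With $\ell\equiv\sqrt{3m/2}=\frac32\sqrt{\Omega_\rmm}$, we call a solution \emph{admissible} if, at $x=x_i$,
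\begin{equation}\label{adm}
D>0,\qquad \cE<0,\qquad \sigma\ge0,\qquad \sigma_x\ge0,\qquad X>\max\left(0,\ell-\tfrac14\right)T .
\end{equation}

The adiabatic growing mode is admissible. It is defined by $v_\rd=v_\rmm$, $\delta_\rd/(1+w_\rd)=\delta_\rmm$ and $\Psi_x=0$ at $x_i$, which means $\sigma=0$, $X=(m-e)T$ and $\sigma_x=y^2T$. Well outside the horizon and deep in the matter era we have $m,\ell\to3/2$, $e\to0$ and $\phi\to1$. For $c\le1$ this gives
\begin{equation}
\frac{\cE}{D^2}\to\left(\tfrac52-\tfrac92c^2\right)^2+\tfrac92c^2-5(\gamma+2)\le-\tfrac{23}2 ,
\end{equation}
and the other conditions in (\ref{adm}) are immediate.

Modes already inside the sound horizon at $x_i$ are covered as well. For $\omega^2>2\theta$, the condition $\cE<0$ reads
\begin{equation}
(D-D_0)^2+\frac{J^2}{\omega^2-2\theta}<D_0^2,\qquad D_0=\frac{f}{\omega^2-2\theta}.
\end{equation}
It allows the quasi-static response $D_0$ plus any sound wave of smaller amplitude.

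\subsection{DE perturbations}

\noindent\textbf{Result 1.} \emph{Assume (\ref{hyp}). For every $k>0$ and $c\ge0$, an admissible solution satisfies, for all $x\ge x_i$,}
\begin{equation}\label{cone}
\cE<0,\qquad D>0,\qquad \sigma\ge0,\qquad\sigma_x\ge0,\qquad X>\left(\ell-\tfrac14\right)T .
\end{equation}
\emph{Moreover, $\theta\cH^2\cE$ is non-increasing, and}
\begin{equation}\label{R}
mQ\le eD\quad\text{whenever}\quad Q_x\le0 .
\end{equation}

\medskip
\noindent\emph{Proof.} We work on the largest interval $[x_i,x_*)$ on which $\cE<0$. Since $D=0$ would give $\cE=J^2\ge0$, we have $D>0$ there. Eq.~(\ref{eqs}) then gives $\sigma_x\ge0$ and $\sigma\ge0$. Hence $Q\ge D>0$ and $T\ge U>0$.

The ratio $j=X/T$ obeys
\begin{equation}\label{ric}
j_x=-(j+1)(j+e-m)+e\sigma/T .
\end{equation}
We have $\ell_x=-\ell(\frac32+e-m)$ and $m=2\ell^2/3$. Therefore, at any point where $j=\ell-\frac14$,
\begin{equation}
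(j-\ell)_x\ge\ell-\tfrac12\ell^2+\tfrac34\left(\tfrac14-e\right)>0 ,
\end{equation}
because $0<\ell<3/2$. So $j$ stays above $\ell-\frac14$.

To prove (\ref{R}), let $R=mQ/(eD)$. Initially $Q_x>0$, and at a first zero of $Q_x$ Eq.~(\ref{eqQ}) requires $R\le1$. Whenever $Q_x\le0$ and $R\le1$, the inequality $\cE<0$ gives $J^2<(2+2e)D^2\le\frac52D^2$. Consequently,
\begin{equation}
\frac{R_x}{R}=-(1+\gamma)+\frac{Q_x}{Q}-\frac JD<0 .
\end{equation}
In turn, as long as $R<1$, Eq.~(\ref{eqQ}) keeps $Q_x$ negative. Thus $Q_x<0$ and $R<1$ hold from that zero onwards.

In appendix~\ref{appB} we show that these facts imply $\cE_x+(2h+\phi)\cE\le0$, that is, $(\theta\cH^2\cE)_x\le0$. Therefore $\cE$ cannot reach zero, and $x_*=\infty$. \hfill$\square$

\medskip
For $c>0$, $\sigma_x$ is proportional to the rest frame density perturbation of DE (see (\ref{euler})). Result 1 shows that this perturbation never changes sign, even deep inside the sound horizon.

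\subsection{Evolution of the gravitational potential}

If $c=0$ and $\sigma\equiv0$, Eq.~(\ref{sys}) makes $\zeta=H(X+T)$ constant. We recover the known quadrature \cite{Bertschinger}
\begin{equation}\label{quad}
\Psi=\zeta-\frac Ha\left[a_iT(x_i)+\zeta\int_{a_i}^a\frac{\rd a'}{H(a')}\right].
\end{equation}
Let $x_{\rm crit}$ be its first zero. It depends only on the background and on $X/T$ at $x_i$.

\medskip
\noindent\textbf{Result 2.} \emph{Assume (\ref{hyp}). For every $k>0$ and $c\ge0$, the potential of an admissible solution has exactly one zero, $x_{\rm flip}$, in $[x_i,\infty)$. The zero is simple, and $a\Psi$ decreases strictly after it. For the same initial $T$ and $X$ one has $x_{\rm flip}\ge x_{\rm crit}$, with strict inequality if $c>0$.}

\medskip
\noindent\emph{Proof.} Put $\chi=a\Psi=\cH X$. Then
\begin{equation}\label{chi}
\chi_x=\cH(mT-eU)=e\cH U\,(r-1),\qquad r\equiv\frac{mT}{eU}.
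\end{equation}

\emph{Existence.} Suppose that $X>0$ forever, so that $T\ge T(x_i)>0$. Since $U\ge\phi T$, we have $\chi_x\le-\cH T(e\phi-m)$. Now $m\cH^2\propto1/a$, so $a\phi$ has a positive limit, and $e\phi/m=3e\cH^2/(k^2+3m\cH^2)\to\infty$. Hence, at late times, $\chi_x\le-b\,eH\le-bH_x$ for some constant $b>0$. As $H\to\infty$, $\chi$ becomes negative, which is a contradiction.

\emph{Uniqueness.} Suppose that $X\le0$ and $r\le1$ at some time. Then $f\le\gamma\phi T+eU$, and $\cE<0$ gives
\begin{equation}
J^2<2D(D+f)\le2(\gamma+e)DU,\qquad\text{so}\qquad |J|\le D+\tfrac12(\gamma+e)U .
\end{equation}
Using $U_x=J+\phi X-\theta\phi T$ and $D+\phi T=U$, we find
\begin{equation}\label{rx}
\frac{r_x}{r}=-(1+\gamma)+\frac{XD/T-J+\theta\phi T}{U}\le-\frac{\gamma-e}{2}<0 .
\end{equation}
At the first zero of $\chi$ we have $\chi_x\le0$, and thus $r\le1$. If $r=1$, then (\ref{chi}) and (\ref{rx}) would make this zero a strict local maximum of $\chi$, which is impossible. So $r<1$ and the zero is simple. From then on, (\ref{chi}) and (\ref{rx}) force both $\chi$ and $r$ to decrease, and $\chi$ never vanishes again.

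\emph{Lower bound.} The solution (\ref{quad}) obeys (\ref{ric}) without its last term. That term is non-negative, and it is positive for $x>x_i$ if $c>0$. The comparison theorem for scalar differential equations gives the claim. \hfill$\square$

\medskip
We turn to the far future. Let $Z=\Psi+HU$ be the curvature perturbation on the slices comoving with DE.

\medskip
\noindent\textbf{Result 3.} \emph{Under the assumptions of Result 2, $Z$ tends to a constant $Z_\infty>0$ and}
\begin{equation}\label{late}
\lim_{x\to\infty}\frac{\Psi}{e}=-\frac{Z_\infty}{1-\epsilon}.
\end{equation}
\emph{In particular,}
\begin{equation}
\Psi\to-\frac{\epsilon Z_\infty}{1-\epsilon}\ \ \text{(model A)},\qquad \Psi\sim-\frac{Z_\infty}{\ln a}\ \ \text{(model B)},\qquad \Psi\sim-\frac{Z_\infty}{2\ln a}\ \ \text{(model C)} .
\end{equation}

\medskip
\noindent\emph{Proof.} We take $x>x_{\rm flip}$, where $T$ decreases and $0\le\sigma\le T$. Here $C$ denotes positive constants which may depend on the solution. From the definitions and (\ref{sys}),
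\begin{equation}
Z=H\left(D+Q_x/\theta\right),\qquad Z_x=H(m\sigma-\sigma_x).
\end{equation}
If $Q_x<0$, then $\cE<0$ and (\ref{R}) give $\tg|Q_x|<\theta(1+e)D$, so $|Q_x|/\theta<5D/8$. In all cases, therefore, $Z\ge\frac38HD>0$ and $Q_x\le Z/H$. Together with the monotonicity of $\theta\cH^2\cE$, this yields
\begin{equation}
C^{-1}\le-\cH^2\cE\le2\cH^2D(D+f)\le C\,aZ\,(aZ+\cH mT).
\end{equation}
Since $\cH m\to0$, we conclude that $Z\ge1/(Ca)$.

On the other hand, $Z_x\le Hm\sigma\le Ca^{-3}$, so $Z$ is bounded. Eq.~(\ref{eqs}) then gives $(e\cH^3\sigma_x)_x\le Cea$. As $(ea)_x\ge ea/2$, integration gives $H\sigma_x\le C\cH^{-2}\le Ca^{-2}$. Hence $Z=Z_\infty+O(a^{-2})$, and the lower bound on $Z$ excludes $Z_\infty=0$.

Finally, by (\ref{sys}), $\psi=\Psi/e$ satisfies
\begin{equation}
\psi_x+\left(1-e+e_x/e\right)\psi=-Z+HmT/e .
\end{equation}
The bracket tends to $1-\epsilon>0$. The last term is $O(Ha^{-3})$, and it vanishes asymptotically because $H_x/H\le1/4$. This proves (\ref{late}). \hfill$\square$

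\medskip
The non-zero asymptote reported in \cite{source} is thus specific to model A. In models B and C the decay is logarithmic, and hard to notice over the range $x\le12$ explored there.

\subsection{Short modes and the critical speed of sound}

Let us define
\begin{equation}
q=\frac{\epsilon}{1+\epsilon},\qquad \lambda=q(1-q),\qquad \nu=\tfrac12-q,\qquad F(s)=1-\lambda\,s^{-1/2}S_{-1/2,\nu}(s).
\end{equation}
Here $S_{-1/2,\nu}$ is the Lommel function, i.e.\ the solution of $s^2S''+sS'+(s^2-\nu^2)S=s^{1/2}$ with $S\sim s^{-3/2}$ as $s\to\infty$ \cite{DLMF}. For $\epsilon>0$, its power series and connection formula (Eqs.~(11.9.3) and (11.9.5) of \cite{DLMF}) give, at small $s$,
\begin{equation}\label{Fser}
F(s)=N s^{-1/2}\left[J_\nu(s)-\tan\left(\tfrac{\pi q}2\right)J_{-\nu}(s)\right]+\frac{s^2}{6+\lambda}+O(s^4),\qquad
N=\frac{\lambda\,\Gamma(\frac q2)\Gamma(\frac{1-q}2)\cos\frac{\pi q}2}{2^{3/2}\cos\pi q}>0,
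\end{equation}
where $J_{\pm\nu}$ are Bessel functions. In particular, $F\to-\infty$ as $s\to0$, while $F\to1$ as $s\to\infty$.

\medskip
\noindent\textbf{Result 4.} \emph{Fix a background obeying (\ref{hyp}), with $\Omega_\rmm(x_i)\ge1/9$. Take any sequence of admissible solutions with $0<c\le1$ and $\kappa\equiv ck\to\infty$.}

\emph{(i) If $\epsilon>0$, then $F$ has a single positive zero $s_*$, and}
\begin{equation}\label{ystar}
\frac{ck}{\cH(x_{\rm flip})}\to c_*\equiv(1+\epsilon)s_* .
\end{equation}

\emph{(ii) If $\epsilon=0$, then}
\begin{equation}\label{pihalf}
\frac{ck}{\cH(x_{\rm flip})}\sim\frac\pi2\,e(x_{\rm flip}).
\end{equation}

\medskip
By Result 1, a solution which is admissible at an earlier time is also admissible at $x_i$, provided (\ref{hyp}) holds in between. The starting time may therefore depend on $k$.

\medskip
\noindent\emph{Proof.} Now $C$ denotes constants depending only on the background. We normalise $\chi(x_i)=1$. Since $\ell(x_i)\ge1/2$, (\ref{adm}) gives $T(x_i)\le4/\cH(x_i)$.

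\emph{Uniform bounds.} We have $T_x=\chi/\cH$ and $\chi_x\le\cH mT$, and both $1/\cH$ and $\cH m$ are integrable on $[x_i,\infty)$. Gr\"onwall's inequality gives $T\le C$ and $\chi\le C$ at all times.

Suppose that $y\ge2$ and $X\ge0$. As $c\le1$, we have $\phi\le3m/y^2$, so $f\le C(X+mT)$. From $\cE<0$ we get $(y^2-2)D\le2f$ and $J^2\le2fD$. Hence
\begin{equation}\label{apriori}
U\le C\,(X+mT)/y^2,\qquad \sigma_x=Q_x-J\le C\,(X+mT).
\end{equation}
Inserting this in (\ref{chi}), we can fix $Y\ge2$ such that $\chi_x\ge-C\chi/y^2$ while $y\ge Y$ and $\chi\ge0$. For large $\kappa$ the set where $y\ge Y$ is an interval starting at $x_i$. On it $\int\rd x/y^2\le C$, because $\cH$ grows exponentially at late times. Therefore, with $\cU=\kappa U$ and $\cV=\kappa\sigma_x$,
\begin{equation}\label{bounds}
C^{-1}\le\chi\le C,\qquad 0\le\cU\le C/y,\qquad 0\le\cV\le Cy\qquad (y\ge Y).
\end{equation}

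\emph{The limit.} In these variables, (\ref{sys}) reads
\begin{equation}\label{scaled}
\chi_x=-\frac{e\,\cU}{y}+\cH mT,\qquad \cU_x=y\chi-\cV,\qquad \cV_x+(\gamma+h)\cV=y^2\cU-3c^2y\,\cH m\sigma .
\end{equation}
The time at which $y=Y$ tends to infinity with $\kappa$. On bounded intervals around it, the terms containing $\cH m$ tend to zero, while $e\to\epsilon$, $h\to1+\epsilon$ and $\gamma\to2+2\epsilon$. By (\ref{bounds}) and continuous dependence, every subsequence has a further subsequence converging to a solution of the limiting system. The convergence is locally uniform in $s=y/(1+\epsilon)\in(0,\infty)$, and the limit obeys (\ref{bounds}) and $\cU\ge0$.

In the limit $\partial_x=-(1+\epsilon)s\,\partial_s$. Writing $\cV=(1+\epsilon)s^2\eta$, the third and first equations in (\ref{scaled}) become $\cU=\eta-s\eta_s$ and $\chi_s=\lambda\,\cU/s^2$. It follows that $\mu=\chi+\lambda\eta/s$ is constant, and the second equation becomes
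\begin{equation}\label{lommel}
\eta_{ss}+\left(1+\frac{\lambda}{s^2}\right)\eta=\frac{\mu}{s}.
\end{equation}
By (\ref{bounds}), $\eta\to0$ as $s\to\infty$, and $C^{-1}\le\mu\le C$. The homogeneous solutions of (\ref{lommel}) are $\sqrt s$ times Bessel functions of order $\nu$, and no non-zero one decays at infinity. Thus the free sound waves are absent from the limit, and
\begin{equation}
\eta=\mu\sqrt s\,S_{-1/2,\nu}(s),\qquad \chi=\mu F(s).
\end{equation}

\emph{Case $\epsilon>0$.} Since $\cU\ge0$, $F$ is non-decreasing. It is analytic and runs from $-\infty$ to $1$, so it has one zero, at which it changes sign. By Result 2, the only zero of $\chi$ converges to it. As $s_*$ does not depend on the subsequence, (\ref{ystar}) follows.

\emph{Case $\epsilon=0$.} Now the limit is $\chi=\mu$ and $\eta=\mu\int_0^\infty\exp(-st)\,(1+t^2)^{-1}\rd t$. In particular, $\cV\le\pi\mu y^2/2$, and $\cU\to\pi\mu/2$ as $y\to0$. Fix a small $y_0$ and let $x_0$ be the time at which $y=y_0$. For large $\kappa$ we have $x_{\rm flip}>x_0$.

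On $[x_0,x_{\rm flip}]$ we have $0\le\chi\le C$, and the logarithmic growth rates of $\cH$ and $e\cH$ tend uniformly to $1$. Since $\cU_x\le y\chi$, we get $\cU\le C$ there. Integrating $(e\cH^3\cV)_x\le\kappa^2e\cH\,\cU$ then gives $0\le\cV\le Cy^2$. Thus $|\cU_x|\le Cy$ and $|\cU-\cU(x_0)|\le Cy_0$ on the whole interval. We now integrate the first equation in (\ref{scaled}) up to the flip, noting that $e/y=e\cH/\kappa$ tends to zero at $x_0$:
\begin{equation}
\mu+o(1)=\left[\cU(x_0)+O(y_0)\right]\left[1+o(1)\right]\left[\frac{e}{y}\Big|_{x_{\rm flip}}+o(1)\right].
\end{equation}
Letting $\kappa\to\infty$ and then $y_0\to0$, we obtain (\ref{pihalf}). \hfill$\square$

\medskip
For model A, Result 4 gives
\begin{equation}\label{xflipA}
x_{\rm flip}=\frac{1}{1+\epsilon}\ln\frac{ck}{c_*H_0\sqrt{\Omega_{\rd0}}}+o(1),\qquad \frac{k}{\cH(x_{\rm flip})}\to\frac{c_*}{c}.
\end{equation}
The logarithmic slope is the one found in \cite{source}, and the additive constant is now determined. All sufficiently short modes flip inside the horizon if $c<c_*$, and outside it if $c>c_*$. Hence $c_*$ is the critical speed of sound, and it depends only on $w_\rd$. Keeping the leading term of each Bessel function in (\ref{Fser}), we get
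\begin{equation}\label{cstar}
c_*=2(1+\epsilon)\left[\tan\left(\frac{\pi q}2\right)\frac{\Gamma(\frac32-q)}{\Gamma(\frac12+q)}\right]^{\frac{1+\epsilon}{1-\epsilon}}\left[1+O(\epsilon^2)\right],
\end{equation}
so that $c_*\sim\frac{3\pi}4|1+w_\rd|$ as $w_\rd\to-1$.

Two comparisons with published numerical work are possible. For $w_\rd=-1.027$, Eq.~(\ref{cstar}) gives $c_*\simeq0.051$, i.e.\ $c_*^2\simeq2.6\times10^{-3}$, to be compared with the rough estimate $2\times10^{-3}$ of \cite{source}. For the parameters of \cite{ABM17} ($w_\rd=-1.01$, $c=1$, $k=10^{-3}\,\mathrm{Mpc}^{-1}$), Eq.~(\ref{xflipA}) places the flip at $a\simeq230$. The value found there is $a\simeq213$, although $k$ is only about $4.4H_0$.

For the other two models, (\ref{pihalf}) implies $x_{\rm flip}\sim\ln k$ at fixed $c>0$, and therefore
\begin{equation}
\frac{k}{\cH(x_{\rm flip})}\sim\frac{\pi}{2c\ln k}\ \ \text{(model B)},\qquad \frac{k}{\cH(x_{\rm flip})}\sim\frac{\pi}{4c\ln k}\ \ \text{(model C)}.
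\end{equation}
However small $c>0$ is, all sufficiently short modes flip outside the horizon. These models have no positive critical speed of sound, although a finite range of modes can mimic one because the drift is logarithmic.

\section{Conclusions}\label{conc}

In this work, we have proved that the gravitational potential of a Universe with dust and phantom DE reverses its sign exactly once, for every wave number and every effective speed of sound. This holds for all admissible initial data and all backgrounds obeying (\ref{hyp}). A non-zero speed of sound always delays the flip, but it can neither prevent it nor repeat it.

For short modes, the flip occurs when the response of DE overtakes the decaying potential of matter. Matter cannot be dropped from this balance, however small $\Omega_\rmm$ has become. It supplies the source term in (\ref{lommel}), which fixes the moment of the flip and the critical value $c_*$.

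The three models end differently. The BR model has a positive critical speed of sound and a non-zero final potential. The LR and LSBR models have neither.

Our results concern linear theory with radiation neglected after $x_i$. For modes that enter the horizon during the radiation era, (\ref{adm}) is an assumption on their state in the matter era. The bound $w_\rd\ge-7/6$ is sufficient for the proof, and we do not claim that it is optimal.

\appendix

\section{Reduction of the perturbation equations}\label{appA}

For each fluid $A$, let $T_A=-av_A$ and let $\Delta_A=\delta\rho_A-\dot\rho_AT_A$ be its rest frame density perturbation. A dot denotes a cosmic time derivative. The pressure decomposition of \cite{Bean,Valiviita} reads $\delta p_A=c_A^2\Delta_A+\dot p_AT_A$, with $c_\rmm=0$ and $c_\rd=c$. The Euler, continuity and momentum constraint equations (see, for example, \cite{ABM16}) then become
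\begin{align}
&\dot T_A=\Psi+\frac{c_A^2\Delta_A}{\rho_A+p_A},\label{A1}\\
&\dot\Delta_A+3H\Delta_A+(\rho_A+p_A)\left[\frac{k^2}{a^2}T_A-3\dot HT_A-3(\dot\Psi+H\Psi)\right]=0,\label{A2}\\
&\dot\Psi+H\Psi=H^2(mT-eU).\label{A3}
\end{align}
For dust, (\ref{A1}) gives $\Psi=HX$, and (\ref{A3}) is then the second equation in (\ref{sys}). Subtracting the two Euler equations, we get
\begin{equation}\label{euler}
\dot\sigma=-\frac{c^2\Delta_\rd}{\rho_\rd+p_\rd}.
\end{equation}
With $\dot H=(e-m)H^2$ and (\ref{A3}), the bracket in (\ref{A2}) equals $k^2U/a^2-3mH^2\sigma$ for DE. Therefore,
\begin{equation}
\frac{\rd}{\rd t}\left[a^3(\rho_\rd+p_\rd)\dot\sigma\right]=c^2a^3(\rho_\rd+p_\rd)\left(\frac{k^2}{a^2}U-3mH^2\sigma\right),
\end{equation}
which is the third equation in (\ref{sys}). For adiabatic data, $\Delta_A/(\rho_A+p_A)$ is the same for both fluids. The Poisson equation $k^2\Psi=-4\pi Ga^2(\Delta_\rmm+\Delta_\rd)$ and (\ref{euler}) then give $\sigma_x=y^2X/(m-e)$, as used in the text.

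\section{Monotonicity of the quadratic form}\label{appB}

We show that $K\equiv-\cE_x-(2h+\phi)\cE\ge0$. We use (\ref{hyp}), (\ref{R}) and the inequalities $\cE<0$, $Q\ge D>0$ and $Q_x/Q=j+\phi>\ell+\phi-\frac14$.

From (\ref{bg}) and (\ref{eqQ}),
\begin{equation}
f_x+(2h+\phi)f=PQ_x+(\gamma-1+4\phi)\theta mQ-\tg\theta eD,\qquad P\equiv\beta_x-2\theta\phi+\tg(h+3\phi)+\theta m .
\end{equation}
Differentiating (\ref{E}) with the help of (\ref{eqD}), all terms containing $\omega^2$ cancel in $K$, and we find
\begin{equation}\label{K}
K=(2\gamma-\phi)J^2+2\theta(2+e)DJ+\theta\left[4(h+\phi)-2\tg e\right]D^2+2PQ_xD+2(\gamma-1+4\phi)\theta mQD .
\end{equation}
Since $m\le3/2$, the coefficient $P$ is positive:
\begin{equation}\label{P}
P=\beta_x+\gamma(1+e)-(\gamma-1)m+\phi\,(3\gamma+2e+8\phi-3m)\ge\tfrac7{16}-\tfrac12\beta>0 .
\end{equation}

\emph{Case $Q_x\ge0$.} Using $Q\ge D$ and $2\gamma-\phi\ge3+\theta$, we have
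\begin{equation}
K\ge(3+\theta)J^2+2\theta(2+e)DJ+\left(\theta B+2PQ_x/D\right)D^2,\qquad B=4-2m+2\beta(m-e)+4\phi(1-e+2m).
\end{equation}
As $\theta^2(2+e)^2/(3+\theta)\le81\theta/64$, it suffices to show that the coefficient of $D^2$ is at least $81\theta/64$. If $m\le1$, then $B\ge2-2\beta e\ge7/4$, which is enough. If $m>1$, then $B\ge1+3\beta/2$ and $Q_x/D\ge\ell-\frac14\ge\frac34$. By (\ref{P}), the coefficient is then at least $\theta(1+\frac32\beta+\frac{21}{32}-\frac34\beta)\ge53\theta/32$.

\emph{Case $Q_x<0$.} Now $\ell+\phi<\frac14$. This gives $\theta>\frac34$, $2\le\tg\le3$, and $3m=2\ell^2\le\frac18-\frac12\phi$. Hence $L\equiv P/\tg>0$ satisfies
\begin{equation}\label{L}
h+2\phi-\tfrac1{32}\le L\le h+\tfrac52\phi+\tfrac12m .
\end{equation}
The condition $\cE<0$ implies $2\tg Q_xD>J^2-2\theta D^2-2\theta mQD$. Inserting this in (\ref{K}), we get
\begin{equation}\label{K2}
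K\ge(2\gamma-\phi+L)J^2+2\theta(2+e)DJ+\theta\left[4(h+\phi)-2\tg e-2L\right]D^2+2(\gamma-1+4\phi-L)\theta mQD .
\end{equation}
By (\ref{L}), the coefficients obey
\begin{align}
2\gamma-\phi+L&\ge5+e-\tfrac1{24}-\tfrac1{32}\ge(2+e)^2,\\
4(h+\phi)-2\tg e-2L&\ge2-3m-\phi-(2+2\beta+4\phi)e\ge\tfrac{11}8-\tfrac32\phi-\tfrac12\beta,\\
\gamma-1+4\phi-L&\ge\beta-e .
\end{align}
By (\ref{R}), the last term in (\ref{K2}) is at least $-\theta\max(0,\frac18-\frac12\beta)D^2$. The total coefficient of $D^2$ is therefore at least $\theta(\frac98-\frac32\phi)\ge\theta^2$, where we have used $\beta\le\frac12$ and $\phi<\frac14$. We conclude that
\begin{equation}
K\ge\left[(2+e)J+\theta D\right]^2\ge0 .
\end{equation}

\end{document}
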